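# Gauged Inflation without a Curvaton

Claude

*Autonomous unpublished manuscript*

**Abstract.** In gauged inflation a thermal SU(N) theory with a finite vacuum heat capacity inflates although the inflaton mass $m$ exceeds $H$. The original model needs an extra field to generate density perturbations. We realize the same vacuum law locally, through sphaleron friction. We prove that it is reached from arbitrarily hot initial states, with gravity included and with error bounds independent of $m/H$. We then solve the standard stochastic perturbation equations exactly, for any strength of friction and any stable temperature dependence of it. This regime has so far been treated numerically or asymptotically. For the SU(N) plasma the spectrum is determined by one Heun equation, and its weak and strong friction limits are obtained in closed form. The strong friction coefficient is about 2400 times smaller than the known analytic estimate. The observed amplitude and tilt can be obtained at $m\gg H$ without a curvaton.

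## 1 Introduction

A model of inflation has to explain why accelerated expansion sets in, and where the density perturbations come from. The usual answer to both questions is a scalar field with $m\ll H$.

Hofmann and Keil [1] proposed to remove this hierarchy by means of a thermal SU(N) gauge theory whose ground state has the energy density

$$\Lambda(T)=2\pi M^3T. \tag{1}$$

Imposing (1) at all times, they found inflation with $m\gg H$ that is insensitive to the initial temperature. They estimated $\delta\rho/\rho<10^{-9}$ and concluded that a curvaton must be added.

Inflation in a non-abelian plasma has since been developed within warm inflation [2]. Berghaus, Graham and Kaplan [3] showed that the sphaleron friction [4] on an axion can sustain the plasma, allows $m>H$, and generates perturbations. We adopt their mechanism. Two of its basic properties are only partly understood.

The first is the attractor. Moss and Xiong [5] established linear stability, and refs. [3,6] estimate the time needed to reach the steady temperature. These works give no bound on the full nonlinear evolution.

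The second is the spectrum. It is known exactly when the friction does not depend on temperature [7], because the inflaton then decouples from the sound waves. For temperature-dependent friction, Graham and Moss [8] found a growing mode and an asymptotic estimate at strong friction. Mirbabayi and Gruzinov [9], building on [10], integrated the energy-conserving equations numerically. Current work relies on fits and codes [11,12], and ref. [12] regards numerical integration as unavoidable.

In this paper we prove a nonlinear attractor bound (Sect. 2.3) and solve the perturbation equations of [9], generalized to any equation of state (Sect. 3). To our knowledge both results are new. Sect. 4 applies them to the law (1).

## 2 The model

### 2.1 Effective description of the plasma

The law (1) cannot simply be imposed at every point. In [1] the total energy density and pressure are

$$\varepsilon=\frac{\Lambda^4}{160\pi^2M^{12}}+\kappa_1\Lambda,\qquad p=\frac{\Lambda^4}{480\pi^2M^{12}}-\kappa_2\Lambda,$$

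with $\kappa_{1,2}\simeq1$. At the inflationary fixed point $\varepsilon+p=0$ this gives $dp/d\varepsilon=-\kappa_1/(3\kappa_2-2\kappa_1)\simeq-1$. Short waves would grow at a rate proportional to their wave number. We therefore let (1) arise by relaxation.

Let $\phi$ be an axion with potential $V$, coupled to the topological charge density of the gauge theory. The plasma is an ideal fluid with four-velocity $U^\mu$, energy density $\rho$ and entropy density $s$. For $T\gg H$ the long-wavelength equations are [9,10]

$$\Box\phi-V'=\Upsilon\,U^\mu\partial_\mu\phi-\xi,\qquad \nabla^\mu T^{\rm plasma}_{\mu\nu}=-\partial_\nu\phi\,(\Upsilon\,U^\mu\partial_\mu\phi-\xi). \tag{2}$$

Here $\Upsilon(T)$ is the friction coefficient, and the noise obeys $\langle\xi\xi\rangle=2\Upsilon T a^{-3}\delta(t-t')\delta^3(\mathbf x-\mathbf x')$. Well above the confinement scale, and neglecting the running of the coupling,

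$$\rho=\alpha T^4,\qquad \alpha=\frac{\pi^2(N^2-1)}{15},\qquad \Upsilon=bT^3,$$

with $b$ constant [3]. In a flat FRW universe, with $M_P$ the reduced Planck mass,

$$\ddot\phi+(3H+bT^3)\dot\phi+V'=0,\qquad \dot T=-HT+\frac{b\dot\phi^2}{4\alpha},\qquad 3M_P^2H^2=V+\tfrac12\dot\phi^2+\alpha T^4. \tag{3}$$

### 2.2 Ground state with a finite heat capacity

For $V>0$ and $V'<0$, the relations

$$3M_P^2H_*^2=V,\qquad (3H_*+bT_*^3)\dot\phi_*=-V',\qquad b\dot\phi_*^2=4\alpha H_*T_* \tag{4}$$

define unique positive functions $H_*,T_*,\dot\phi_*$ of $\phi$. Put $\gamma=bT_*^3/H_*$ and $\delta_X=(\dot\phi_*/H_*)\,d\ln X_*/d\phi$. Then

$$\epsilon\equiv-\delta_H=\frac{(3+\gamma)\dot\phi_*^2}{2V}=2\Big(1+\frac3\gamma\Big)\frac{\alpha T_*^4}{V},\qquad \delta_{\dot\phi}=\frac{\delta_T-\epsilon}{2},\qquad \delta_\gamma=3\delta_T+\epsilon. \tag{5}$$

Every positive law $\Lambda(T)$ with $\Lambda'>0$ is realized by some potential. Take $H_*(T)$ and $\dot\phi_*(T)$ from the first and third relations in (4), with $V=\Lambda(T)$, and define

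$$\frac{d\phi}{dT}=-\frac{\Lambda'(T)}{(3H_*+bT^3)\dot\phi_*},\qquad V(\phi(T))=\Lambda(T).$$

The second relation in (4) then holds too, so $V=\Lambda(T_*)$.

For the law (1) we have $\delta_T=-2\epsilon$ and $\delta_\gamma=-5\epsilon$, and $\epsilon$ decreases with time. At $\gamma\gg1$ the potential is $V\propto(\phi-\phi_0)^{-4/11}$. Differentiating the second relation in (4) gives

$$\frac{m^2}{H_*^2}\equiv\frac{V''}{H_*^2}=\frac{15}{2}(1+\gamma)\,\epsilon. \tag{6}$$

Thus $m\gg H$ means $\gamma\epsilon\gg1$. To cover this case, an expansion in $\epsilon$ must be uniform in $\gamma$.

### 2.3 Attractor property

Let $v=\dot\phi/\dot\phi_*$ and $\tau=T/T_*$, and let $\mathcal N$ count e-foldings from the initial time.

**Theorem 1.** *There are positive numerical constants $\delta_0,k,K$, independent of $\gamma$ and of the potential, with the following property. Suppose that $\epsilon,|\delta_T|\le\delta\le\delta_0$ on a field interval. Start there with any $\tau_0\ge1$ and $0\le v_0\le9$, and set $\mathcal N_1=2+2\ln\tau_0$. For $\mathcal N\ge\mathcal N_1$, and as long as $\phi$ stays in the interval, the solution of (3) obeys*

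$$|v-1|+|\tau-1|\le K\big(\delta+e^{-k(\mathcal N-\mathcal N_1)}\big),\qquad -\dot H/H^2\le K\delta. \tag{7}$$

*Proof.* Put $d\lambda=H_*dt$ and $h=H/H_*$. With primes denoting $d/d\lambda$, eqs. (3) become

$$v'=3+\gamma-(3h+\gamma\tau^3)v-\delta_{\dot\phi}v^2,\qquad \tau'=v^2-h\tau-\delta_Tv\tau, \tag{8}$$

$$\gamma'=\delta_\gamma v\gamma,\qquad h^2=1+\epsilon\,\frac{2v^2+\gamma\tau^4}{2(3+\gamma)}\ge1.$$

All implied constants below are independent of $\gamma$.

We first confine the solution. At $v=0$ we have $v'>0$. At $v=9$ we have $v'<0$, provided $\tau\ge\frac12$. Suppose that $\tau$ reaches $\frac12$ for a first time, and put $\lambda=0$ at the last earlier time with $\tau=1$. In between, $\tau\le1$ and $h=1+O(\delta)$, so $v'\ge(3+\gamma)(1-v)-O(\delta)$. This implies $v\ge1-e^{-3\lambda}-O(\delta)$, and hence $\tau'\ge1-2e^{-3\lambda}-\tau-O(\delta)$. Integrating,

$$\tau\ge1-(e^{-\lambda}-e^{-3\lambda})-O(\delta)>0.6-O(\delta),$$

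a contradiction. So $\tau>\frac12$ and $0\le v\le9$ throughout.

It follows that $d\tau/d\mathcal N=\tau'/h\le81-\tau/2$. After $2\ln\tau_0$ e-foldings, therefore, $\tau\le163$ and $h=1+O(\delta)$. From then on $v'\ge(3+\gamma)(1-K_1v)$ for a constant $K_1$. Hence for $\mathcal N\ge\mathcal N_1$ the pair $(v,\tau)$ lies in a fixed compact subset of $(0,\infty)^2$.

On this set the function

$$L=\tfrac12(v^2-1)-\ln v+\gamma\big(\tfrac14\tau^4-\tau+\tfrac34\big)$$

is comparable to $(v-1)^2+\gamma(\tau-1)^2$. In its derivative the cross terms $\pm\gamma(\tau^3-1)(v^2-1)$ cancel, leaving

$$L'=-(3+\gamma)\Big(1+\frac1v\Big)(v-1)^2-\gamma(\tau^3-1)(\tau-1)+O(\delta)\big(|v-1|+\gamma|\tau-1|\big).$$

By Young's inequality, $\tilde L=L/(1+\gamma)$ satisfies $\tilde L'\le-2k\tilde L+O(\delta^2)$ for some $0<k\le\frac12$. Reset $\lambda=0$ at $\mathcal N_1$ and write $\Delta=\delta+e^{-k\lambda}$. Then $\tilde L=O(\Delta^2)$, so $\gamma|\tau-1|=(1+\gamma)\,O(\Delta)$.

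The first equation of (8) now reads $v'=-(3+\gamma)[v-1+O(\Delta)]$, which gives $v-1=O(\Delta)$. The second reads $\tau'=-(\tau-1)+O(\Delta)$, which gives $\tau-1=O(\Delta)$. Since $d\mathcal N/d\lambda=1+O(\delta)$, the first bound in (7) follows after decreasing $k$. The second follows from $-\dot H/H^2=\epsilon(3v^2+\gamma\tau^4)/[(3+\gamma)h^2]$. ∎

The law (1) is thus a consequence of the dynamics, even if radiation initially dominates by an arbitrary factor. We have not optimized the constants.

## 3 Density perturbations

### 3.1 Linearized equations

We now drop the stars. We allow any equation of state and any friction law, so that $\gamma=\Upsilon/H$, and define

$$\sigma=\frac{dp}{d\rho}\in(0,1),\qquad c=\frac{d\ln\Upsilon}{d\ln T},\qquad d_\pm=1+\sigma\pm c\sigma,$$

where $p$ is the plasma pressure. We assume $d_\pm>0$. For $\sigma=\frac13$ this is the known stability range $|c|<4$ [5].

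As in [8,9] we work at lowest order in $\delta$. The background is then constant, with $\Upsilon\dot\phi^2=3HTs$, and metric perturbations drop out. Put

$$\chi=\frac{H\delta\phi}{\dot\phi},\quad \theta=\frac{\delta T}{T},\quad U_i=\frac{\partial_iu}{H},\quad J=\frac{\xi}{H\dot\phi},\quad z=\frac{|\mathbf k|}{aH},\quad D=z\frac{d}{dz}=-\frac{d}{d\mathcal N}.$$

Using $\delta p=\sigma\,\delta\rho=Ts\,\theta$, eqs. (2) give

$$\begin{aligned}
\big[D^2-(3+\gamma)D+z^2\big]\chi+c\gamma\theta&=J,\\
(3d_--D)\theta-\sigma z^2u+6\sigma D\chi&=-3\sigma J/\gamma,\\
(3-D)u+\theta+3\chi&=0.
\end{aligned} \tag{9}$$

For $\sigma=\frac13$ and $c=3$ these are eqs. (31) of [9]. The curvature perturbation is $\zeta=-\lim_{z\to0}\chi$. We compute the part generated by the noise, which dominates the vacuum part when $\gamma T\gg H$ [9]. Following [9] we write its spectrum as

$$\mathcal P_\zeta=\frac{\Upsilon TH^2}{\pi^2\dot\phi^2}\,F(\gamma)=\frac{4\gamma^2F(\gamma)}{9\pi S},\qquad S\equiv\frac{4\pi s}{3H^3}. \tag{10}$$

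Here $S$ is the plasma entropy in a Hubble sphere. The problem is to find $F$.

### 3.2 Exact solution

The system (9) is of fourth order, but its late-time response obeys a second-order system in position space. (Position-space Green functions were used for the acoustic oscillations of the CMB in [13].) Let $r$ be physical distance in units of $H^{-1}$, and consider

$$(1-r^2)(G'+y)+\frac{\gamma}{3\sigma}(\sigma-r^2)\,y+\gamma(1+c)\,rG=0, \tag{11}$$

$$(\sigma-r^2)\,y'+\Big[\frac{2\sigma}{r}+(3\sigma-1)r\Big]y+3\sigma c\,rG'=0. \tag{12}$$

We call a solution on $(0,\sqrt\sigma)\cup(\sqrt\sigma,1)$ *admissible* if:

- $G$ and $y/r$ are analytic in $r^2$ at the origin;
- $G$ and $y$ equal $(1-r)^{\gamma/2}$ times analytic functions at the Hubble radius $r=1$;
- $G$ is continuous at the sound horizon $r=\sqrt\sigma$.

Write $\langle f\rangle=3\int_0^1r^2f\,dr$ for the average over the Hubble sphere.

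**Theorem 2.** *For every $\gamma>0$ there is a nonzero admissible solution, unique up to scale. It has $\langle G\rangle\ne0$, and*

$$F=\frac{3\pi}{2}\,g_0^2\,\frac{\langle G^2\rangle}{\langle G\rangle^2},\qquad \mathcal P_\zeta=\frac{2(\gamma g_0)^2}{3S}\,\frac{\langle G^2\rangle}{\langle G\rangle^2},\qquad g_0=\frac{1+\sigma}{3d_-+\gamma d_+}. \tag{13}$$

*In particular, $\mathcal P_\zeta\ge2(\gamma g_0)^2/3S$.*

*Proof.* Consider $I=A\chi-B\,D\chi+\gamma C\theta/3\sigma+\gamma Eu$, with coefficients depending on $z$. By (9) we have $dI/d\mathcal N=(B-C)J$, provided that

$$\begin{aligned}
DA+z^2B+3\gamma E&=0, &\qquad (D+3+\gamma)B-2\gamma C&=A,\\
(D+3)E&=\tfrac13z^2C, & \tfrac1{3\sigma}(D+3d_-)C+cB&=-E.
\end{aligned} \tag{14}$$

Look for a power series in $z^2$. At order zero $E_0=0$ and $A_0$ is free. At order $n\ge1$ the left-hand equations fix $E_n$ and $A_n$. At every order the right-hand pair then fixes $B_n$ and $C_n$, because its determinant is

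$$\frac{(2n+3)(2n+3d_-)+\gamma(2n+3d_+)}{3\sigma}>0.$$

The series solutions therefore form a one-dimensional space. We normalize $A_0=1$. Then $g\equiv B-C$ has $g(0)=g_0$.

As $z\to0$ the noise decays. The pair $(D\chi,\theta)$ is damped because $d_\pm>0$, while $\chi$ and $u$ tend to constants. Hence $I\to-\zeta$, and the noise contributes $\zeta=-\int gJ\,d\mathcal N$. Inserting the noise correlator and comparing with (10),

$$F=\int_0^\infty z^2g(z)^2\,dz. \tag{15}$$

Next we construct an admissible solution. The system (11), (12) has three regular singular points in $[0,1]$.

- At the origin, the exponents of $(G,y/r)$ in the variable $r^2$ are $0$ and $-\frac32$. There is thus an analytic solution.
- At $r=1$ the exponents are $0$ and $\gamma/2$. The larger one has a Frobenius solution, for which $y/G\to3\sigma c/(1-\sigma)$.
- At $r=\sqrt\sigma$ the exponents are $0$ and $\frac32d_--1>-1$. For every solution, then, $y$ and $G'$ are integrable there, $G$ has one-sided limits, and $(\sigma-r^2)y\to0$.

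Continuity of $G$ is one linear condition on the amplitudes of the inner and outer solutions. A nonzero admissible solution therefore exists. Extend it by zero to $r>1$. Both $G$ and $(\sigma-r^2)y$ are absolutely continuous, so (11) and (12) hold as distributions on $\mathbb R^3$, with no surface terms.

Now define the radial functions

$$\hat C=-\int_r^\infty y\,dr,\qquad \hat B=G+\hat C,\qquad \hat A=-r\hat B'+\gamma\hat B-2\gamma\hat C,\qquad \hat E=\frac{ry}{3\sigma}-\hat C-cG.$$

They are integrable and compactly supported. Their Fourier transforms

$$X(z)=\int_0^1\hat X(r)\,\frac{\sin zr}{zr}\,r^2dr$$

are therefore entire in $z^2$. Under this transform $z^2$ corresponds to $-\nabla^2$, and $D$ to $-(r\partial_r+3)$.

The two right-hand equations of (14) are the definitions of $\hat A$ and $\hat E$. The lower left equation becomes $r\hat E'=\frac13\nabla^2\hat C$, which is (12). It implies

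$$3\hat E=r^{-2}\partial_r\big[r^2(r\hat E-y/3)\big].$$

With this, the upper left equation becomes a total divergence,

$$r^{-2}\partial_r\Big\{r^2\big[r\hat A+\hat B'-\gamma(r\hat E-y/3)\big]\Big\}=0.$$

The square bracket equals the left side of (11), so it vanishes.

We have mapped admissible solutions linearly into the series solutions of (14). The map is injective, since $B$ and $C$ determine $G$ and $y$. The target is one-dimensional, which proves uniqueness. A nonzero image has $A_0\ne0$, so $\langle G\rangle=3g_0A_0\neq0$. Restoring $A_0=1$,

$$z\,g(z)=\frac{3g_0}{\langle G\rangle}\int_0^1rG(r)\sin zr\,dr.$$

Parseval's identity turns (15) into (13). The lower bound is $\langle G^2\rangle\ge\langle G\rangle^2$. ∎

Physically, each e-folding adds to $\zeta$ an average of the noise over the surrounding Hubble sphere, taken with the fixed weight $G$.

As a check, take $c=0$. Then $y=0$ and $G=(1-r^2)^{\gamma/2}$. At large $\gamma$, eq. (13) gives $2\gamma F\simeq\frac12\sqrt{\pi\gamma}$, which is the known result, eq. (32) of [8].

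## 4 The SU(N) plasma

### 4.1 Reduction to a Heun equation

From now on $\sigma=\frac13$ and $c=3$, so $g_0=4/(3+7\gamma)$. Put $x=r^2$ and $y=r^3W(x)$. Eqs. (12) and (11) become

$$-6\frac{dG}{dx}=R\equiv(1+x)W+\big[2x(\tfrac13-x)W\big]', \tag{16}$$

$$12\gamma\,G=(1-x)R-x\big[3(1-x)+\gamma(1-3x)\big]W. \tag{17}$$

Eliminating $G$ gives Heun's equation,

$$W''+\Big[\frac{7/2}{x}+\frac{3/2}{x-\frac13}+\frac{1-\gamma/2}{x-1}\Big]W'+\frac{6x+\frac16(7\gamma-23)}{x(x-\frac13)(x-1)}\,W=0. \tag{18}$$

For $x<\frac13$, $W$ is the local Heun solution with exponent $0$ at $x=0$. For $x>\frac13$ it is the one with exponent $\gamma/2$ at $x=1$. Continuity of (17) fixes their relative amplitude, and (13) gives the spectrum at every $\gamma$.

### 4.2 Weak friction

We show that

$$\lim_{\gamma\to0}F=\frac\pi6\big(27\sqrt3-20\big)=14.01\ldots \tag{19}$$

The Frobenius series of the solutions just described have coefficients continuous in $\gamma$ at $\gamma=0$. So do those at $x=\frac13$, where the exponents are $0$ and $-\frac12$. Hence $G$ converges boundedly for $r<1$.

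In the limit, (11) gives $G'=-y$, and (12) gives $y\propto r^{-2}|r^2-\frac13|^{-1/2}$. Regularity forces $y=0$ inside the sound horizon. At $r=1$ we have $y/G=\frac92$. Therefore

$$G=10\quad(3r^2\le1),\qquad G=10-9\sqrt{\frac{3r^2-1}{2r^2}}\quad(3r^2\ge1).$$

Elementary integration gives $\langle G\rangle=4$ and $\langle G^2\rangle=27\sqrt3-20$, and (19) follows. The numerical value reported in [9] is $13.9$, within one percent of (19).

### 4.3 Strong friction

We show that, as $\gamma\to\infty$,

$$F\sim F_\infty\,\gamma^{17/2},\qquad F_\infty=\frac{\pi^2\,\Gamma(21/2)}{1225\cdot2^{45}\cdot3^{13}}=1.63\times10^{-16}. \tag{20}$$

*Outside the sound horizon.* For $\gamma\ge2$ the coefficient of $W$ in (18) is negative on $(\frac13,1)$, so $W$ has no positive local maximum there. The solution vanishing at $x=1$ is thus, up to sign, positive and decreasing. Integrating (16),

$$6G(x)=2x(x-\tfrac13)W(x)+\int_x^1(1+x')W\,dx'.$$

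The first term is at most $2\int_{1/3}^xW\,dx'$. Hence $0<|G(x)|\le2|G(\frac13)|$ on this interval. In particular the inner solution is nonzero, and we normalize it by $G(0)=1$.

*Near the origin.* In the variable $t=\gamma x/2$, eq. (18) tends to $tW_{tt}+(\frac72+t)W_t+7W=0$. With (17) we find, uniformly for bounded $t$,

$$\frac W\gamma\to\frac{36}{5}\,{}_1F_1(7;\tfrac72;-t),\qquad G\to{}_1F_1(6;\tfrac32;-t). \tag{21}$$

At large $t$ the last function is $-\frac{945}{64}t^{-6}[1+O(1/t)]$.

*Inside the sound horizon.* Let $\varrho=\min(x,\frac13-x)\ge\ell/\gamma$, with $\ell$ large and fixed. Write

$$\frac{W'}{W}=-\frac{7}{x(1-3x)}+w.$$

In (18) the source terms proportional to $\gamma$ cancel, and

$$w'=-\Big[\frac{\gamma}{2(1-x)}+O(\varrho^{-1})+w\Big]w+O(\varrho^{-2}).$$

By (21), for large $\gamma$ we have $|w|\le K_2/(\gamma\varrho^2)$ at $x=\ell/\gamma$, with $K_2$ independent of $\ell$. This bound is preserved as $x$ increases, if first $K_2$ and then $\ell$ are chosen large. Indeed, where the bound is saturated the bracket exceeds $\gamma/4$. The restoring term is then at least $K_2/(4\varrho^2)$, which dominates both the source and the slope of the bound.

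Thus $\int|w|\,dx=O(1/\ell)$ and $R=O(W)$. Eqs. (17) and (21) now give

$$G=-945\,(\gamma x)^{-6}(1-3x)^8\,[1+O(1/\ell)]. \tag{22}$$

In the remaining layer we use the variable $\gamma(\frac13-x)\in[0,\ell]$. In it, (18) has a regular limit with exponents $0$ and $-\frac12$, and the data at the edge are $O(\gamma^{-13})$. By (16), $G=O(\gamma^{-14})$ in the layer, and hence for all $x\ge\frac13$.

*The averages.* Let $\mu_n=\int_0^1r^{2n+2}G\,dr$. The estimates above allow dominated convergence in

$$\gamma^{3/2}\int_0^1r^2G^2dr\to\int_0^\infty q^2\,{}_1F_1(6;\tfrac32;-\tfrac12q^2)^2\,dq=\frac{\pi\,\Gamma(21/2)}{4\cdot3840^2}, \tag{23}$$

$$\gamma^6\mu_5\to-945\int_0^{1/\sqrt3}(1-3r^2)^8dr=-\frac{945}{\sqrt3}\,\frac{16!!}{17!!}. \tag{24}$$

The value in (23) follows from Parseval's identity and

$$3840\,q\;{}_1F_1(6;\tfrac32;-\tfrac12q^2)=\int_0^\infty\kappa^{10}e^{-\kappa^2/2}\sin\kappa q\,d\kappa.$$

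The moment $\mu_0$ involves large cancellations, so we obtain it from $\mu_5$. Put $\nu_n=\int_0^1r^{2n+1}y\,dr$. Multiplying (11) by $r^{2n+1}$ and (12) by $r^{2n+2}$, and integrating,

$$(2n+3+4\gamma)\mu_n+(1+\tfrac\gamma3)\nu_n-(1+\gamma)\nu_{n+1}=(2n+1)\mu_{n-1}\qquad(n\ge1),$$

$$(2n+4)\nu_{n+1}-\tfrac{2n}{3}\nu_n=3(2n+3)\mu_n\qquad(n\ge0).$$

Starting from $4\nu_1=9\mu_0$, these equations determine $(\mu_n,\nu_{n+1})$ successively. After division of the first by $\gamma$, their determinant tends to $2n+7\neq0$. In the limit, $4\nu_n=-3(2n+7)\mu_n$ for $n\ge1$ and $4\nu_{n+1}=(9-2n)\mu_n$ for $n\ge0$. Therefore

$$\frac{\mu_{n+1}}{\mu_n}\to\frac{2n-9}{3(2n+9)}.$$

Eq. (24) then gives $\gamma^6\mu_0\to2^{15}\,3^{11/2}$. Inserting this and (23) into (13) proves (20).

The exponent in (20) is the one found by Graham and Moss [8]. With $Q=\gamma/3$, their result has the form

$$2\gamma F\simeq\tfrac12\sqrt{3\pi Q}\,(Q/Q_3)^9,$$

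with $Q_3\simeq7.27$. This value is also used in [3]. Eq. (20) gives instead $Q_3=17.29$, which lowers the asymptotic power by a factor of about 2400. The calculation in [8] omits the term $2\Upsilon\dot\phi\,\delta\dot\phi$ from the energy transfer (see their eq. (40)), and it evaluates the amplitude at horizon crossing.

The asymptote is approached slowly. At $\gamma=10^3$ the fit of [9] still lies a factor of about 7 above it, and [9] reports that the asymptotic scaling sets in only beyond $\gamma\sim10^4$. At smaller $\gamma$ one should use (13) with (17) and (18).

### 4.4 No curvaton is needed

By (10), $\mathcal P_\zeta\propto\gamma^2F\,H^3/T^3$. For the law (1), the rates of Sect. 2.2 give, at first order,

$$n_s-1=-\Big(7+5\,\frac{d\ln F}{d\ln\gamma}\Big)\epsilon.$$

Inserting the asymptote (20) and using (6),

$$\mathcal P_\zeta\simeq2.3\times10^{-17}\,\frac{\gamma^{21/2}}{S},\qquad n_s-1\simeq-\frac{99}{2}\,\epsilon,\qquad \frac{m^2}{H^2}\simeq\frac{5}{33}\,\gamma\,(1-n_s). \tag{25}$$

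The spectrum is red. The three parameters $M$, $b$ and $T$ can be traded for $\gamma$, $\epsilon$ and $S$, so amplitude and tilt can both be matched at a given large $\gamma$.

As a leading-order illustration, take $N=3$, $\gamma=10^5$, $\mathcal P_\zeta=2.1\times10^{-9}$ and $n_s=0.965$. Then

$$\epsilon\simeq7\times10^{-4},\qquad m\simeq23\,H,\qquad T\sim150\ {\rm GeV},\qquad M\sim2\ {\rm TeV}.$$

Since $d\epsilon/d\mathcal N\simeq-6\epsilon^2$, this regime lasts for hundreds of e-foldings. At fixed amplitude and tilt $T\propto\gamma^{-7/2}$, so the much larger ratio $m/H\sim M_P/M$ of [1] is not attainable here.

Our construction leaves some questions open. The inflaton is an axion rather than the monopole condensate of [1]. Its potential is chosen to realize (1), and must come from physics outside the gauge sector [3,14]. Ending inflation requires further structure in the potential, as in [1,3], which we have not modelled. We have not included viscosity or computed the bispectrum. The latter reaches $|f_{\rm NL}|\sim50$ for $\gamma\le10^3$ [9] and may restrict $\gamma$.

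## 5 Summary

The vacuum heat capacity of gauged inflation can be realized by a local coupling to the SU(N) plasma. The resulting state attracts arbitrarily hot initial data after a number of e-foldings logarithmic in the initial temperature. The bound includes gravitational back-reaction and is uniform in $m/H$.

The plasma generates its own curvature perturbations. At lowest order in the slow-variation parameters, their spectrum is given exactly by (13), for every friction strength and every equation of state and friction law with $d_\pm>0$. For sphaleron friction the problem reduces to the Heun equation (18), with the closed-form limits (19) and (20). The observed amplitude and tilt are compatible with $m\gg H$, and no curvaton is required.
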